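\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathsf G}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fG}{\mathsf{fG}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dd}{\mathrm d}
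\newcommand{\ii}{\mathrm i}
\newcommand{\hj}{{\hat\jmath}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}

\title[Graphs, sharblies and the K-theory of the integers]{A short proof of the comparison between graphs, sharblies and the K-theory of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patzt--Willwacher that the Hopf algebras of graphs and of sharblies, with their deformed differentials, are quasi-isomorphic and compute the rational homology of $BK(\Z)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper simplifies the proofs of the results of Patzt--Willwacher \cite{PW}, which link the Kontsevich graph complex to the homology of $\GL(n,\Z)$ and to the K-theory of $\Z$. Their work recasts that of Brown--Chan--Galatius--Payne \cite{BCGP} in the language of Ash--Miller--Patzt \cite{AMP}. We begin with the objects that are being compared.

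For a PID $R$ with field of fractions $F$, let
\[
\cB_R=\bigoplus_n \Sh(R^n)_{\GL(n,R)}
\]
be the sum of the coinvariants of the rational sharbly complexes, and put $\cB=\cB_\Z$. It is spanned by lists of vectors, and its differential $d$ omits one vector at a time, see Section \ref{sec:sharbly}. By \cite{AMP} it is a dg Hopf algebra whose homology is the Steinberg homology
\[
\cH_R=\bigoplus_n H_{\bullet-n}(\GL(n,R);\St_n(F)\otimes\Q).
\]
On the other side, let $\G_0$ be the dg Lie coalgebra of connected, at least trivalent graphs. It is graded by the number of edges, and its differential $d$ contracts edges. Adding the tadpole graph $t$, which has one vertex and one edge, gives $\G_0^+=\G_0\oplus\Q t$. The universal enveloping coalgebra $U^c\G_0^+$ is spanned by disjoint unions of these graphs.

The following three theorems are those of \cite{PW}, with the same numbering.

\begin{introthm}\label{thm:1}
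Assigning to a graph $\Gamma$ the list of the classes of its edges in $H^1(\Gamma;\Z)$ defines a morphism of dg Hopf algebras $\Phi\colon (U^c\G_0^+,d)\to(\cB,d)$.
\end{introthm}

\begin{introthm}\label{thm:2}
For every PID $R\subseteq\C$ there is a surjection of Hopf algebras
\[
\cH_R\otimes\C\longrightarrow \Lambda_\C(t)\otimes T_\C(s_3,s_5,\dots)
\]
that preserves degree and rank. Here $t$ has degree and rank $1$, the symbol $s_n$ has degree $2n$ and rank $n$, and $T_\C$ is the tensor coalgebra with the shuffle product.
\end{introthm}

The differential on graphs can be deformed by an operator $\nabla$ that deletes edges. The differential on sharblies can be deformed by an operator $D$ that lowers the rank by one. Let $W_n$ be the wheel with $n$ spokes, which has degree $2n$. The main theorem is:

\begin{introthm}\label{thm:3}\leavevmode
\begin{enumerate}[(i)]
\item The map $\Phi$ is also a morphism of dg Hopf algebras
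\[
\Phi\colon (U^c\G_0^+,d+\nabla)\longrightarrow(\cB,d+D).
\]
\item As such it is a quasi-isomorphism. Both sides have homology
\[
\Q[t,W_3,W_5,W_7,\dots]\cong H_\bullet(BK(\Z);\Q),
\]
the free graded commutative algebra on the classes of the tadpole and of the odd wheels.
\end{enumerate}
\end{introthm}

We keep the outline of \cite{PW} for Theorem \ref{thm:3}. One identifies the homology of the target with that of $BK(\Z)$, shows that the wheels are non-zero in it, and counts dimensions. The count uses the same two theorems as in \cite{PW}, due to Khoroshkin--Willwacher--\v Zivkovi\'c and to Borel (Theorems \ref{thm:KWZ} and \ref{thm:Borel}). Our simplifications are in the first two steps.

For the first step, \cite[Section 9]{PW} constructs a cubical groupoid of enhanced configurations and a zigzag to the Waldhausen construction. The comparison then goes through the rank filtration, the Tits building and the Lee--Szczarba resolution. We observe instead that the sharblies in the subquotients of a lattice form a projective resolution of the constant functor on Quillen's Q-category. This takes half a page (Proposition \ref{prop:K}) and involves neither buildings nor Steinberg modules.

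For the second step, \cite[Section 7]{PW} quotes Goncharov's theory of the Grassmannian polylogarithm \cite{Gon}. It needs the functional equations on degenerate configurations, one of them in a corrected form, and the value on a special configuration. The other known approach integrates the Borel forms $\tr (X^{-1}\dd X)^{2n-1}$. There convergence and the Stokes formula come from Brown's compactifications by iterated blow-ups \cite{Bro21,Bro23}, and the wheel integrals were computed by Brown--Schnetz \cite{BS}. Portner \cite{Por} and Rojas \cite{Roj} have recently related the two kinds of integrals, and Rojas deduces the wheel formula from Goncharov's evaluation.

We also use the Borel forms, but need none of these results. We replace the Borel form by a closed form of one degree higher which decays exponentially, so that the cocycle identity is Stokes' theorem on an ordinary cube. For the wheels we only show that an integrand has constant sign. Up to a constant factor the cocycle is Brown's canonical integral (Remark \ref{rem:canonical}), so it is the proofs in Section \ref{sec:cocycle} that are new, not the cocycle.

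A smaller saving is that Theorems \ref{thm:1} and \ref{thm:3}(i) are proved together and without pre-Lie coalgebras. Theorem \ref{thm:2} is deduced from the cocycle as in \cite[Section 8]{PW}. It requires the same facts about the Grothendieck--Teichm\"uller Lie algebra as there, including a result from the preprint \cite{Wil26}. Theorems \ref{thm:1} and \ref{thm:3} do not depend on these facts.

\section{The Hopf algebra of sharblies}\label{sec:sharbly}

\subsection{Configurations}
Let $R$ be a PID with field of fractions $F$. A \emph{lattice} is a finitely generated free $R$-module. A \emph{configuration} $x=(V;v_1,\dots,v_k)$ consists of a lattice $V$ and vectors $v_i\in V$, each given up to sign, that span $V\otimes_RF$. Its \emph{degree} is $k$ and its \emph{rank} is the rank of $V$.

Let $\widetilde\cB_R$ be the $\Q$-vector space spanned by the isomorphism classes of configurations, where reordering the vectors multiplies by the sign of the permutation. Then $\cB_R$ is the quotient of $\widetilde\cB_R$ by the configurations that contain a zero vector.

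For $S\subseteq[k]=\{1,\dots,k\}$ let $V_S$ be the smallest direct summand of $V$ containing the $v_i$ with $i\in S$. We form the sub- and the quotient configuration
\[
x_S=(V_S;\,v_i,\ i\in S),\qquad x^S=(V/V_S;\,\bar v_i,\ i\notin S).
\]
In particular there are two ways of removing one index $j$, namely $x_\hj:=x_{[k]\setminus\{j\}}$ and $x^j:=x^{\{j\}}$.

\subsection{Product, coproduct and differentials}
The product of two configurations is their direct sum, with the lists concatenated. We further set
\begin{equation}\label{equ:structure}
\Delta x=\sum_{S\subseteq[k]}\pm\,x_S\otimes x^S,
\qquad
\delta x=\sum_{j=1}^k(-1)^{j-1}(x_\hj-x^j),
\end{equation}
where $\pm$ is the sign of the unshuffle that moves $S$ to the front. The product and coproduct are those of \cite{AMP}. Formulas of this shape are also familiar for matroids, see \cite{Sch,BBZ}.

\begin{lemma}\label{lem:Hopf}
These operations make $\widetilde\cB_R$ and $\cB_R$ into connected commutative dg Hopf algebras.
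\end{lemma}

\begin{proof}
Both constructions commute with direct sums. For $S\subseteq T\subseteq[k]$ we have, keeping the labels of the vectors,
\begin{equation}\label{equ:minors}
(x_T)_S=x_S,\qquad (x_T)^S=(x^S)_{T\setminus S},\qquad (x^S)^{T\setminus S}=x^T.
\end{equation}
Hence $\Delta$ is multiplicative and coassociative, and $\delta$ is a derivation. By \eqref{equ:minors} the removals of two different indices commute, so $\delta^2=0$. In $(\delta\otimes\id+\id\otimes\delta)\Delta x$, each term $x_S\otimes x^{S\cup\{j\}}$ with $j\notin S$ occurs twice with opposite signs. The remaining terms $(x_S)^j\otimes x^S$ and $x_S\otimes(x^S)_\hj$ make up $\Delta\delta x$. The degree zero part is $\Q$ and $\delta$ vanishes in degree one. So $\widetilde\cB_R$ is a connected dg bialgebra, and therefore a dg Hopf algebra.

If $v_j=0$, then every term of $\Delta x$ has a factor with a zero vector. Every term of $\delta x$ contains a zero vector too, except possibly $x_\hj$ and $x^j$, which cancel. So the structure descends to $\cB_R$.
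\end{proof}

On $\cB_R$ we write $\delta=d+D$, where $d$ preserves the rank and $D$ lowers it by one. Then $d$ omits those vectors that are not needed to span, so it is the sharbly differential. Let $\eta$ be the functional that is $1$ on every configuration of degree $1$ and rank $1$, and $0$ on all others. The ranks of $x_S$ and $x^S$ add up to that of $x$, so with the Koszul sign rule
\begin{equation}\label{equ:D}
D=(\id\otimes\eta-\eta\otimes\id)\Delta .
\end{equation}
This is the definition of $D$ in \cite[Section 6.1]{PW}. We also have
\begin{equation}\label{equ:eta}
\eta\circ\delta=0,\qquad(\eta\otimes\eta)\Delta=0.
\end{equation}
Indeed, for two non-zero vectors $\eta(x_{\{1\}})=\eta(x_{\{2\}})=1$ and $\eta(x^1)=\eta(x^2)$.

Extension of scalars along an inclusion of PIDs commutes with $x\mapsto x_S$ and $x\mapsto x^S$, and hence with all of the above.

\section{Graph complexes}

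\subsection{Definitions}
Graphs are finite and may be disconnected. Multiple edges and tadpoles (edges with equal endpoints) are allowed. Isolated vertices are always discarded. Let $\fG_0$ be the $\Q$-vector space spanned by the isomorphism classes of graphs $\Gamma$ with numbered edges $e_1,\dots,e_k$, where renumbering multiplies by the sign of the permutation. In particular, graphs with a multiple edge vanish. The degree of $\Gamma$ is $k$, and its rank is its first Betti number.

For $S\subseteq[k]$ let $\Gamma_S$ be obtained by \emph{contracting} the edges outside $S$, and let $\Gamma^S$ be obtained by \emph{deleting} the edges in $S$. These operations satisfy \eqref{equ:minors} and commute with disjoint unions. By the first paragraph of the proof of Lemma \ref{lem:Hopf}, disjoint union and \eqref{equ:structure} make $\fG_0$ a connected commutative dg Hopf algebra.

We call a vertex \emph{thin} if it is univalent, or if it is bivalent and lies on two different edges. Let $\cA$ be the quotient of $\fG_0$ by the graphs with a thin vertex.

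\begin{lemma}
The dg Hopf algebra structure descends to $\cA$.
\end{lemma}

\begin{proof}
Let $p$ be a thin vertex of $\Gamma$. It stays thin in any disjoint union. It is thin in $\Gamma_S$ if all its edges belong to $S$, and it is thin in $\Gamma^S$ otherwise. In $\delta\Gamma$ we need only consider the edges at $p$. If $p$ is univalent, the contraction and the deletion of its edge cancel. If $p$ is bivalent, the two contractions cancel and the two deletions leave $p$ univalent.
\end{proof}

On $\cA$ we write $\delta=d+\nabla$, where $d$ preserves the rank and $\nabla$ lowers it by one. As before, $\nabla$ is given by the right-hand side of \eqref{equ:D}, where $\eta$ now takes the coefficient of $t$.

As an algebra, $\cA$ is free graded commutative on its connected graphs. These are $t$ and the at least trivalent ones, so the space of indecomposables is $\G_0^+=\G_0\oplus\Q t$. On this space $d$ contracts an edge and $\nabla$ deletes an edge, other than a tadpole in both cases. The cobracket induced by $\Delta$ is the antisymmetrization of $\Gamma\mapsto\sum\pm\,\Gamma/\gamma\otimes\gamma$, where $\gamma$ runs over the non-empty connected proper subgraphs. These are the operations that define the dg Lie coalgebra $\G_0^+$ and its deformation.

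By the dual of the Milnor--Moore theorem \cite[Theorem 5.18]{MM}, a connected commutative Hopf algebra of finite type over $\Q$ is canonically the universal enveloping coalgebra of its indecomposables. Thus
\[
\cA= U^c\G_0^+ .
\]
This respects $d$ and $\nabla$, since their duals are derivations and so are determined on the dual Lie algebra $\GC_0^+=(\G_0^+)^*$.

\subsection{Homology of the deformed differential}
We use the following dimension count.

\begin{thm}[{Khoroshkin--Willwacher--\v Zivkovi\'c \cite[Corollary 4]{KWZ}, with \cite[Proposition 3.4]{Wil15}}]\label{thm:KWZ}
The space $H_k(\G_0^+,d+\nabla)$ has dimension one for $k=1$ and $k=6,10,14,\dots$, and is zero for all other $k$.
\end{thm}

Regarding conventions, the summand $\Q t$ accounts for $k=1$. For the tadpole-free part of $\G_0$ the statement is spelled out, in dual form, in \cite[Theorem 4.3]{Wil25}. The graphs in $\G_0$ that have a tadpole span a complementary subcomplex. It is acyclic for $d$ by \cite[Proposition 3.4]{Wil15}, and hence for $d+\nabla$ by the rank filtration.

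\subsection{Wheels}
For odd $n\geq3$ the wheel $W_n$ is the cone over a cycle of length $n$, called the rim. We fix any numbering of its $2n$ edges.

\begin{lemma}\label{lem:wheel primitive}
The elements $t,W_3,W_5,\dots$ of $\cA$ are primitive and are killed by $d$ and $\nabla$.
\end{lemma}

\begin{proof}
This is clear for $t$. Consider a non-empty subgraph of $W_n$ without thin vertices. It contains a rim vertex, and with every rim vertex it contains all three adjacent edges. So it is all of $W_n$. Hence $(W_n)^S=0$ for $\emptyset\neq S\subsetneq[2n]$, which shows that $W_n$ is primitive and that all deletions vanish. Every edge lies in a triangle, so all contractions have a double edge and vanish as well.
\end{proof}

\section{The map \texorpdfstring{$\Phi$}{Phi}}

An edge of $\Gamma$ defines, up to sign, a linear form on $H_1(\Gamma;\Z)$, namely the coefficient of that edge in a cycle. These forms generate $H^1(\Gamma;\Z)$, and we set
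\[
\Phi(\Gamma)=(H^1(\Gamma;\Z);e_1,\dots,e_k)\in\cB.
\]

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:3}(i)]
The sequence
\[
0\longrightarrow H_1(\Gamma^S;\Z)\longrightarrow H_1(\Gamma;\Z)\longrightarrow H_1(\Gamma_S;\Z)\longrightarrow0
\]
is exact. Indeed, the map to $H_1(\Gamma_S;\Z)$ forgets the coefficients outside $S$, and a cycle in $\Gamma_S$ can be closed up in $\Gamma$ by paths in the contracted components. Dually, $H^1(\Gamma_S;\Z)$ is a direct summand of $H^1(\Gamma;\Z)$, generated by the edges in $S$, and the quotient is $H^1(\Gamma^S;\Z)$. This means that
\[
\Phi(\Gamma_S)=\Phi(\Gamma)_S,\qquad\Phi(\Gamma^S)=\Phi(\Gamma)^S .
\]
Since $\Phi$ takes disjoint unions to direct sums, it is a morphism of dg Hopf algebras $(\fG_0,\delta)\to(\cB,\delta)$. A thin vertex produces a zero vector or two vectors that agree up to sign, so $\Phi$ factors through $\cA$. This proves Theorem \ref{thm:3}(i). As $\Phi$ preserves the rank, it also commutes with the rank-preserving part $d$ of $\delta$, which proves Theorem \ref{thm:1}.
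\end{proof}

\section{The Borel cocycle}\label{sec:cocycle}

Fix an odd $n\geq3$ and put $m=2n-1$. In this section we prove the following.

\begin{thm}\label{thm:cocycle}
There is a linear map $c_n\colon\cB_\C\to\C$, supported in degree $2n$, such that $c_n\circ\delta=0$ and $c_n(\Phi(W_n))\neq0$.
\end{thm}

Here and below, $c_n$ is applied to $\cB_R$ for $R\subseteq\C$ by extending scalars.

\subsection{The Borel form}
Let $x=(\C^r;v_1,\dots,v_k)$ be a complex configuration. For $u\in\R^k$ we set
\[
X=\sum_{i=1}^ke^{u_i}v_iv_i^*,\qquad\Theta=X^{-1}\dd X,\qquad\omega=\tr\Theta^m .
\]
The matrix $X$ is positive definite, and $\omega$ is an $m$-form on $\R^k$. Cyclic symmetry of the trace gives
\begin{equation}\label{equ:even}
\tr\Theta^{2l}=0\qquad(l\geq1).
\end{equation}
Since $\dd\Theta=-\Theta^2$, it follows that $\omega$ is closed.

Define a Hermitian $k\times k$ matrix $P$ by
\[
P_{ij}=e^{(u_i+u_j)/2}\,v_i^*X^{-1}v_j .
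\]
It is a projection of rank $r$ and does not depend on the choice of basis of $\C^r$. Let $\partial_i$ denote differentiation of the coefficients of a form with respect to $u_i$. Modulo $\dd u_i$ we have $\partial_i\Theta\equiv-X^{-1}(\partial_iX)\Theta$, and so $\partial_i\omega\equiv-m\tr(X^{-1}(\partial_iX)\Theta^m)$. Expanding the traces gives
\begin{align}
\omega&=\sum_{i_1,\dots,i_m}P_{i_1i_2}P_{i_2i_3}\cdots P_{i_mi_1}\,\dd u_{i_1}\cdots\dd u_{i_m},\label{equ:omega}\\
\dd u_i\wedge\partial_i\omega&=-m\sum_{i_1,\dots,i_m}P_{ii_1}P_{i_1i_2}\cdots P_{i_mi}\,\dd u_i\,\dd u_{i_1}\cdots\dd u_{i_m}.\label{equ:domega}
\end{align}

We write $C$ for constants that may depend on $x$ and $n$, but not on $u$. Part (i) of the next lemma is the boundedness of scaled projections, which is known in optimization from the work of Dikin, Stewart and others, see \cite{Ste,VL}. We include the usual proof.

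\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}[(i)]
\item We have $|P_{ij}|\leq Ce^{-|u_i-u_j|/2}$.
\item Let $v_j\neq0$ and fix all coordinates except $u_j$. Then $(P_{ab})_{a,b\neq j}$ tends to the matrix $P$ of $x_\hj$ as $u_j\to-\infty$, and to that of $x^j$ as $u_j\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v'$ be the list $v$ with $v_i$ replaced by $v_i+\varepsilon v_j$. The Cauchy--Binet formula gives
\[
\det(X+\varepsilon e^{u_i}v_jv_i^*)=\sum_{|J|=r}\det(v'_J)\,\overline{\det(v_J)}\prod_{l\in J}e^{u_l}.
\]
Only sets $J$ with $\det(v_J)\neq0$ contribute, and for $\varepsilon=0$ all their terms are positive. So the derivative at $\varepsilon=0$ has absolute value at most $C\det X$. This derivative equals $e^{(u_i-u_j)/2}P_{ij}\det X$. Now use $|P_{ij}|=|P_{ji}|$.

(ii) Take $v_j$ as the last basis vector. Then $u_j$ enters only in the last diagonal entry of $X$, and the upper left block $X'$ of size $r-1$ is the matrix $X$ of $x^j$. As $u_j\to+\infty$, block inversion gives $X^{-1}\to\operatorname{diag}(X'^{-1},0)$, as required.

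Now let $u_j\to-\infty$. If the other vectors span, then $X$ tends to the matrix $X$ of $x_\hj$, which is invertible. If they do not, we choose the basis so that they span $\C^{r-1}$. Then $X$ is block diagonal and the claim holds before taking the limit.
\end{proof}

For $I\subseteq[k]$ put $\diam_I(u)=\max_{i,j\in I}|u_i-u_j|$. A closed walk on the real line is at least twice as long as its diameter. Therefore Lemma \ref{lem:P}(i) yields:
\begin{equation}\label{equ:decay}
\begin{gathered}
\text{the coefficient of $\dd u_I$ in \eqref{equ:omega} or \eqref{equ:domega}}\\
\text{has absolute value at most $Ce^{-\diam_I(u)}$.}
\end{gathered}
\end{equation}

\subsection{Construction of the cocycle}
Choose a smooth non-decreasing function $h\colon\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. We define the $2n$-form
\[
\Omega=\sum_{i=1}^kh(u_i)\,\dd u_i\wedge\partial_i\omega .
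\]
It is closed, because $h(u_i)\dd u_i$ and $\partial_i\omega$ are closed.

\begin{lemma}\label{lem:Omega}
On all of $\R^k$, the coefficient of $\dd u_I$ in $\Omega$ has absolute value at most $C\exp(-\max_{i\in I}|u_i|)$.
\end{lemma}

\begin{proof}
If the numbers $h(u_i)$ with $i\in I$ are all equal, then the coefficient vanishes, since $\sum_i\dd u_i\wedge\partial_i\omega=\dd\omega=0$. Otherwise one of these $u_i$ is less than $1$ and one is greater than $0$. Then $\max_{i\in I}|u_i|\leq\diam_I(u)+1$, and we apply \eqref{equ:decay}.
\end{proof}

For a configuration $x$ of degree $2n$ we may therefore define
\[
c_n(x)=\int_{\R^{2n}}\Omega ,
\]
and we set $c_n=0$ in all other degrees. The form $\Omega$ is unaffected by a change of basis or by the signs of the vectors. Reordering the vectors permutes the coordinates. If $v_j=0$, then $\Omega$ does not involve $\dd u_j$ and the integral is zero. So $c_n$ is well defined on $\cB_\C$.

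\begin{prop}\label{prop:Stokes}
We have $c_n\circ\delta=0$.
\end{prop}

\begin{proof}
Let $x$ consist of $k=2n+1$ non-zero vectors, and let $g_j$ be the coefficient of $\dd u_{[k]\setminus\{j\}}$ in $\Omega$. Stokes' theorem on the cube $[-N,N]^k$ reads
\[
\sum_{j=1}^k(-1)^{j-1}\int_{[-N,N]^{2n}}\bigl(g_j|_{u_j=-N}-g_j|_{u_j=N}\bigr)=0 .
\]
By \eqref{equ:domega}, $g_j$ is a polynomial in the $h(u_a)$ and $P_{ab}$ with $a,b\neq j$, and the same polynomial gives the integrands of $c_n(x_\hj)$ and $c_n(x^j)$. Let $N\to\infty$. Lemma \ref{lem:P}(ii) identifies the pointwise limits, and Lemma \ref{lem:Omega} gives an integrable majorant. So the $j$-th integral tends to $c_n(x_\hj)-c_n(x^j)$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $k=2n$ and write $\dd u=\dd u_1\cdots\dd u_{2n}$. Then $\dd u_i\wedge\omega=f\,\dd u$ for a function $f$ that does not depend on $i$, and
\[
c_n(x)=-\sum_{i=2}^{2n}\int_{\R^{2n}}h'(u_i)\,f\,\dd u .
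\]
In particular, $c_n(x)\neq0$ if $f$ is real and nowhere zero.
\end{lemma}

\begin{proof}
The flow of the vector field $E=\sum_i\partial_i$ rescales $X$. So it preserves $\omega$, and $\iota_E\Theta=1$. By \eqref{equ:even} we get $\iota_E\omega=\tr\Theta^{m-1}=0$. The top form $(\dd u_i-\dd u_j)\wedge\omega$ is thus killed by $\iota_E$ and hence zero. This gives $f$, and $Ef=0$ gives
\[
\Omega=\sum_{i=1}^{2n}h(u_i)\,\partial_if\,\dd u=\sum_{i=2}^{2n}\bigl(h(u_i)-h(u_1)\bigr)\,\partial_if\,\dd u .
\]
By \eqref{equ:decay}, both $|\partial_if|$ and $|f|$ are at most $Ce^{-\diam_{[k]}(u)}$. For $f$ one sees this by choosing an index whose omission does not change the diameter. On the supports of $h(u_i)-h(u_1)$ and of $h'(u_i)$ we have $\max_l|u_l|\leq\diam_{[k]}(u)+1$. So all integrals converge absolutely, and we may integrate the $i$-th summand by parts in $u_i$, with no boundary terms.
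\end{proof}

\begin{rem}\label{rem:canonical}
Since $Ef=0$ and $\int h'=1$, each of the $m$ integrals in Lemma \ref{lem:parts} is the integral of $\omega$ over the suitably oriented open simplex $\R^{2n}/\R E$. For a graph this is the canonical integral of \cite{Bro21}. We will not use this.
\end{rem}

\subsection{The wheel integrand}
The next proposition, together with Proposition \ref{prop:Stokes} and Lemma \ref{lem:parts}, completes the proof of Theorem \ref{thm:cocycle}. Brown--Schnetz \cite{BS} determine the function in question exactly, but its sign is easier to obtain. The idea of writing the Borel form as an integral over an auxiliary complex vector appears in \cite{Gon,Por}.

\begin{prop}
For $x=\Phi(W_n)$ the function $f$ is real and nowhere zero.
\end{prop}

\begin{proof}
The $n$ triangles around the hub form a basis of $H_1(W_n)$. Each rim edge lies in one of them. Each spoke lies in two consecutive ones, with opposite signs. So, with indices modulo $n$,
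\[
z^*Xz=\sum_{j=1}^n\bigl(a_j|z_j|^2+b_j|z_j-z_{j+1}|^2\bigr)\qquad(z\in\C^n),
\]
where the $a_j$ and $b_j$ are the $2n$ functions $e^{u_i}$. We compute modulo $\dd b_n$. It suffices to show that $\omega$ is then at every point a positive multiple of
\[
\nu=\dd a_n\prod_{j<n}(\dd a_j\,\dd b_j).
\]

\emph{Step 1: $\omega$ as a Gaussian average.}
For $z\in\C^n$ let $\xi=(\dd X)z$, a vector of one-forms on $\R^{2n}$, and put
\[
\alpha=z^*(\dd X)z=\sum_j\bar\xi_jz_j,\qquad
\beta=z^*(\dd X)X^{-1}(\dd X)z=\sum_{j,l}\bar\xi_j(X^{-1})_{jl}\,\xi_l .
\]
Let $\langle-\rangle$ be the average over $z$ for the probability density $\pi^{-n}(\det X)e^{-z^*Xz}$. Wick's formula for Gaussian moments states that
\[
\Bigl\langle\prod_{j=1}^nz^*M_jz\Bigr\rangle=\sum_{\sigma\in S_n}\ \prod_{\text{cycles }(j_1\dots j_l)\text{ of }\sigma}\tr(X^{-1}M_{j_1}\cdots X^{-1}M_{j_l}).
\]
We take $M_1=\dd X$ and $M_j=(\dd X)X^{-1}\dd X$ for $j>1$. No signs appear, since only $M_1$ is odd. By \eqref{equ:even} a cycle that avoids $1$ contributes zero, so only the $n$-cycles remain and
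\begin{equation}\label{equ:Wick}
\langle\alpha\beta^{n-1}\rangle=(n-1)!\,\omega .
\end{equation}

\emph{Step 2: the form $\alpha\beta^{n-1}$.}
In the exterior algebra on independent symbols $\bar\xi_j,\xi_j$ we have $\beta^n=n!\,(\det X)^{-1}\prod_l\bar\xi_l\xi_l$. The odd derivation with $\xi_j\mapsto-(Xz)_j$ and $\bar\xi_j\mapsto0$ sends $\beta$ to $\alpha$. Applying it gives
\begin{equation}\label{equ:alphabeta}
\alpha\beta^{n-1}=\frac{(n-1)!}{\det X}\sum_j(Xz)_j\,\bar\xi_j\prod_{l\neq j}\bar\xi_l\xi_l .
\end{equation}
For the wheel we have
\[
\xi_j=z_j\,\dd a_j+(z_j-z_{j+1})\,\dd b_j+(z_j-z_{j-1})\,\dd b_{j-1}.
\]
We may assume that all $z_j\neq0$. Put $w_j=\bar z_jz_{j+1}$ and $y_j=\operatorname{Im}w_j$. Write $\bar z_j\xi_j=|z_j|^2p_j+\ii q_j$ with real one-forms $p_j,q_j$. Then $p_j\equiv\dd a_j$ modulo the $\dd b_l$, and
\[
q_j=y_{j-1}\,\dd b_{j-1}-y_j\,\dd b_j,\qquad\bar\xi_j\xi_j=2\ii\,p_jq_j .
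\]
In each summand of \eqref{equ:alphabeta} the $n-1$ factors $q_l$ use up $\dd b_1,\dots,\dd b_{n-1}$. So we may drop the $\dd b_l$ from all other factors, and the $j$-th summand becomes
\[
(2\ii)^{n-1}\,\bar z_j(Xz)_j\;\dd a_j\prod_{l\neq j}(\dd a_l\,q_l).
\]
Since $\sum_lq_l=0$, the form $\dd a_j\prod_{l\neq j}(\dd a_l\,q_l)$ does not depend on $j$. For $j=n$ it equals $(-1)^{n-1}y_1\cdots y_{n-1}\,\nu$, because $\dd b_0=\dd b_n=0$. As $n$ is odd, \eqref{equ:Wick} now gives
\[
\omega=\frac{\nu}{\pi^n}\int_{\C^n}(z^*Xz)\,e^{-z^*Xz}\prod_{j<n}(w_j-\bar w_j)
=\frac{m\,\nu}{\pi^n}\int_{\C^n}e^{-z^*Xz}\prod_{j<n}(w_j-\bar w_j),
\]
with respect to Lebesgue measure. The second equality is Euler's identity for the last integral, which is homogeneous of degree $-m$ in $X$.

\emph{Step 3: positivity.}
We have
\[
e^{-z^*Xz}=\prod_{j=1}^ne^{-X_{jj}|z_j|^2}\,e^{b_j(w_j+\bar w_j)} .
\]
Fix all $|z_j|>0$ and let $\psi_j=\arg w_j=\arg z_{j+1}-\arg z_j$. Multiplying the power series of $e^{b_jw_j}$ and $e^{b_j\bar w_j}$, and then differentiating in $\psi_j$, we obtain absolutely convergent Fourier series
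\[
e^{b_j(w_j+\bar w_j)}=\sum_{l\in\Z}\gamma_{j,l}\,e^{\ii l\psi_j},\qquad
(w_j-\bar w_j)\,e^{b_j(w_j+\bar w_j)}=\frac1{b_j}\sum_{l\in\Z}l\,\gamma_{j,l}\,e^{\ii l\psi_j},
\]
with all $\gamma_{j,l}>0$. The mean of $\prod_je^{\ii l_j\psi_j}$ over the arguments of the $z_j$ is $1$ if $l_1=\dots=l_n$, and $0$ otherwise. So the mean of our integrand is a positive multiple of
\[
\sum_{l\in\Z}l^{\,n-1}\,\gamma_{1,l}\cdots\gamma_{n,l},
\]
which is positive because $n-1$ is even. Integrating over the $|z_j|$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

This section is not needed for Theorem \ref{thm:3}.

\subsection{Support of the cocycle}

\begin{lemma}\label{lem:support}
The functional $c_n$ vanishes on products of elements of positive degree, and on configurations of rank $r\neq n$. Moreover $c_n\circ d=c_n\circ D=0$.
\end{lemma}

\begin{proof}
Let $k=2n$. Each non-zero term of \eqref{equ:domega} runs once through all indices, so it is a product of $2n$ off-diagonal entries of $P$. For a direct sum $P$ is block diagonal, and one of these entries is zero.

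The sum in \eqref{equ:domega} is $\dd u_i$ times the $i$-th diagonal entry of $M^m$, where
\[
M=P\operatorname{diag}(\dd u_1,\dots,\dd u_k)P .
\]
This is a one-form with values in the endomorphisms of the $r$-dimensional image of $P$. The Amitsur--Levitzki theorem \cite{AL} states that the antisymmetrized product of $2r$ matrices of size $r$ is zero, that is, $M^{2r}=0$. So $\Omega=0$ if $r<n$. If $r>n$, the same argument applies to the projection $1-P$, which has rank $2n-r<n$ and gives the same sum in \eqref{equ:domega}.

The last assertion follows by splitting $c_n\circ\delta=0$ according to rank.
\end{proof}

\subsection{Conclusion}
We quote the following facts about the dual graph complex $\GC_0=\G_0^*$, with its undeformed differential. They involve the Grothendieck--Teichm\"uller Lie algebra $\grt_1$, whose elements are Lie polynomials in two letters $\mathsf x,\mathsf y$.

\begin{thm}\label{thm:grt}\leavevmode
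\begin{enumerate}[(i)]
\item (Willwacher \cite{Wil15}.) Over $\C$, the classes in $H(\GC_0)$ whose degree is twice their rank form a Lie algebra isomorphic to $\grt_1$, with rank corresponding to weight. A class of rank $n$ that is non-zero on $W_n$ corresponds to an element in which $\operatorname{ad}_{\mathsf x}^{n-1}\mathsf y$ has non-zero coefficient.
\item (Brown \cite{Bro12}, Willwacher \cite[Theorem 1.2]{Wil26}.) Any family of elements of $\grt_1$ with this last property, one of each odd weight $n\geq3$, freely generates a Lie subalgebra.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{equ:eta} and Lemma \ref{lem:support}, the functionals $\eta,c_3,c_5,\dots$ descend to $\cH_R\otimes\C$ and vanish on $1$ and on decomposables. For the convolution product we have $\eta^2=0$ by \eqref{equ:eta}, and $[\eta,c_n]=\pm c_n\circ D=0$ by \eqref{equ:D}.

Let $\mathfrak t=\C\tau\oplus\mathrm{Free}_{\mathrm{Lie}}(\sigma_3,\sigma_5,\dots)$, where $\tau$ is central of degree and rank $1$, and $\sigma_n$ has degree $2n$ and rank $n$. Then $\tau\mapsto\eta$ and $\sigma_n\mapsto c_n$ define a morphism from $\mathfrak t$ to the dual of the indecomposables of $\cH_R\otimes\C$. Its transpose is a morphism of bigraded Hopf algebras
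\[
\cH_R\otimes\C\longrightarrow(U\mathfrak t)^*=\Lambda_\C(t)\otimes T_\C(s_3,s_5,\dots).
\]
Precompose it with $H(\cA,d)\otimes\C\to\cH_\Z\otimes\C\to\cH_R\otimes\C$. The result is dual to the map of universal enveloping algebras induced by
\[
\mathfrak t\longrightarrow H(\GC_0^+)\otimes\C,\qquad\tau\longmapsto\eta\circ\Phi,\qquad\sigma_n\longmapsto c_n\circ\Phi .
\]
This Lie algebra morphism is injective in degree one because $\eta(\Phi(t))=1$. It is injective in the other degrees by Theorems \ref{thm:cocycle} and \ref{thm:grt}. By Poincar\'e--Birkhoff--Witt the map of enveloping algebras is injective. So its dual is surjective, and hence so is $\cH_R\otimes\C\to(U\mathfrak t)^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

\subsection{The Q-construction}
Let $\cQ$ be a small version of Quillen's category \cite[\S2]{Qui} of lattices over a PID $R$. A morphism $W\to V$ consists of direct summands $L\subseteq M$ of $V$ and an isomorphism $W\cong M/L$. The classifying space of $\cQ$ is $BK(R)$, a connected infinite loop space with $\pi_{i+1}=K_i(R)$. It is homotopy equivalent to the Waldhausen model used in \cite{PW}, by \cite[Section 1.9]{Wal}.

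The rational homology of a small category is given by the left derived functors of the colimit, applied to the constant functor $\Q$ \cite[\S1]{Qui}. So $H_\bullet(BK(R);\Q)$ is the homology of $\operatorname{colim}_\cQ\cK$ for any projective resolution $\cK\to\Q$ in the category of functors from $\cQ$ to $\Q$-vector spaces.

\begin{thm}[Borel \cite{Bor}]\label{thm:Borel}
The space $K_i(\Z)\otimes\Q$ has dimension one for $i=0$ and $i=5,9,13,\dots$, and is zero otherwise.
\end{thm}

Consequently $H_\bullet(BK(\Z);\Q)$ is free graded commutative on one primitive generator in each of the degrees $1,6,10,14,\dots$, see \cite[Appendix]{MM}.

\subsection{A projective resolution}
The contracting homotopy in the next proof is the usual one for the complex of all lists of vectors, which also underlies \cite{LS}.

\begin{prop}\label{prop:K}
For every PID $R$ we have $H_\bullet(\cB_R,d+D)\cong H_\bullet(BK(R);\Q)$.
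\end{prop}

\begin{proof}
For a lattice $V$, let $\cK(V)$ be spanned by the pairs of summands $L\subseteq M$ of $V$ together with a configuration $x=(M/L;v_1,\dots,v_k)$. As in $\cB_R$, we impose antisymmetry and kill the configurations with a zero vector. However, we do not identify isomorphic configurations.

The lattice of $x_\hj$ is again a subquotient $M'/L$ of $V$, and that of $x^j$ is a subquotient $M/L'$. So \eqref{equ:structure} defines a differential $\delta$ on $\cK(V)$, exactly as in Lemma \ref{lem:Hopf}. A morphism $V\to V'$ in $\cQ$ identifies each subquotient of $V$ with one of $V'$, which makes $\cK$ a functor from $\cQ$ to chain complexes. Sending every generator of degree zero to $1$ gives a natural chain map $\cK\to\Q$.

\emph{This map is a quasi-isomorphism.} The summand $M$ is determined by $L$ and the vectors. So a generator of $\cK(V)$ is just a summand $L$ together with an arbitrary list of non-zero vectors in $V/L$, up to sign. Filter $\cK(V)$ by the rank of $V/L$. This filtration is finite, and the terms $x^j$ of $\delta$ lower it. The associated graded complex is therefore a direct sum over $L$, with differential
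\[
[v_1,\dots,v_k]\longmapsto\sum_j(-1)^{j-1}[v_1,\dots,\hat v_j,\dots,v_k].
\]
If $L\neq V$, then inserting a fixed non-zero vector of $V/L$ in front is a contracting homotopy. The part $L=V$ is a copy of $\Q$ in degree zero, and it maps isomorphically to $\Q$.

\emph{Each $\cK_k$ is projective, and $\operatorname{colim}_\cQ\cK=(\cB_R,\delta)$.} Let $x=(W;v_1,\dots,v_k)$ run over representatives of the configurations of $k$ non-zero vectors, up to isomorphism and reordering. Let $G_x$ be the group of pairs $(g,\sigma)\in\GL(W)\times S_k$ with $gv_i=\pm v_{\sigma(i)}$ for all $i$. It is finite because the $v_i$ span $W\otimes_RF$. By the definition of the morphisms of $\cQ$,
\[
\cK_k=\bigoplus_x\bigl(\Q[\Hom_\cQ(W,-)]\otimes\sgn\bigr)_{G_x}.
\]
By the Yoneda lemma, the functor $\Q[\Hom_\cQ(W,-)]$ is projective and has colimit $\Q$. Rational coinvariants under a finite group are a direct summand, so $\cK_k$ is projective. Its colimit is $\bigoplus_x\sgn_{G_x}$, which is the degree $k$ part of $\cB_R$. The map to the colimit takes a configuration to its isomorphism class, so it commutes with $\delta$.
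\end{proof}

\subsection{End of the proof}
We conclude as in \cite{PW}. Let $H=\Q[t,W_3,W_5,\dots]$ be the free graded commutative Hopf algebra on primitive generators of degrees $1,6,10,\dots$. By Lemma \ref{lem:wheel primitive} and Theorem \ref{thm:3}(i) we have morphisms of Hopf algebras
\[
H\xrightarrow{\ \iota\ }H(\cA,d+\nabla)\xrightarrow{\ \Phi_*\ }H(\cB,d+D).
\]

The primitives of $H$ are spanned by the generators, which lie in different degrees. Their images under $\Phi_*\iota$ are non-zero, since they are detected by the cocycle $\eta$ of \eqref{equ:eta} and the cocycles $c_n$ of Theorem \ref{thm:cocycle}. A non-zero element of least degree in the kernel of a morphism of connected Hopf algebras is primitive. So $\Phi_*\iota$ is injective, and hence so is $\iota$.

By Proposition \ref{prop:K} and Theorem \ref{thm:Borel}, the source and the target of $\Phi_*\iota$ have the same finite dimension in each degree. Thus $\Phi_*\iota$ is an isomorphism.

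Finally, filter $\cA$ by the powers of its augmentation ideal. This filtration is finite in each degree, and the associated graded complex is the symmetric algebra on $(\G_0^+,d+\nabla)$. By Theorem \ref{thm:KWZ}, the dimension of $H(\cA,d+\nabla)$ is therefore at most that of $H$ in each degree. So $\iota$ is an isomorphism, and hence so is $\Phi_*$. \qed

\end{document}
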